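\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\olPi}{\overline{\Pi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The Sharp Constant in the Localization of Electrical Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on every weighted graph with $n$ vertices, the entry-wise absolute value of the symmetric transfer-current matrix has spectral norm at most $1+\log(n/2)$. This improves the bound $2\log n$ of Gurel-Gurevich, Nachmias and Sachdeva. The leading constant $1$ is optimal: we construct unweighted graphs in which the unit current between the endpoints of a random edge has expected $\ell_1$ norm $(1-o(1))\log n$. The upper bound comes from an estimate that does not involve the size of the graph. In any unweighted graph, this estimate shows that the expected number of edges carrying current at least $t$ is at most $2/t$, which is also sharp.
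\end{abstract}

\section{Introduction}

Send a unit electric current between the endpoints of an edge $e$ of an unweighted graph with $n$ vertices and $m$ edges, and let $i_e(f)$ be the current through the edge $f$. The norm $\norm{i_e}_1$ is the mean length of the paths along which this current travels. For an individual edge it can be of order $\sqrt m$ \cite[Example 1.1]{SRS18}, but for most edges it is far smaller. Schild, Rao and Srivastava \cite{SRS18} discovered this \emph{localization} phenomenon. They bounded the average of $\norm{i_e}_1$ by $O(\log^2 n)$, and gave examples in which it has order $\log n$. Gurel-Gurevich, Nachmias and Sachdeva \cite{GNS26} then proved the bound $2\log n$, and left open whether the constant $2$ can be lowered. (Throughout, $\log$ is the natural logarithm.)

We determine the optimal constant. Let $K(f,e)=i_e(f)$ be the {\bf transfer-current} matrix, and let $\overline K$ be obtained from it by taking the absolute value of each entry. All our graphs are finite and loopless, have at least one edge, and may have parallel edges.

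\begin{theorem}\label{thm:unweighted}
Every unweighted graph with $n$ vertices and $m$ edges satisfies
\[
  m^{-1}\sum_{e\in E}\norm{i_e}_1\le \norm{\overline K}_{2\to2}\le 1+\log(n/2)\, .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ and all sufficiently large $n$, there is a connected, simple, unweighted graph on $n$ vertices with
\[
  m^{-1}\sum_{e\in E}\norm{i_e}_1\ge(1-\varepsilon)\log n\, .
\]
\end{theorem}

\noindent So the largest possible value of either quantity in Theorem~\ref{thm:unweighted} is $(1+o(1))\log n$. We do not determine the second-order term. One may also ask for the least $c$ such that the bound $c\log n$ holds for \emph{every} $n\ge2$. The answer is $c=1/\log 2$, because $1+\log(n/2)\le\log_2 n$ and a single edge attains the value $1$.

The logarithm arises by summing over scales, and each scale obeys a bound that is independent of $n$.

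\begin{theorem}\label{thm:weak}
For every unweighted graph and every $t>0$,
\[
  m^{-1}\sum_{e\in E}\#\{f\in E:\abs{i_e(f)}\ge t\}\le \frac2t\, ,
\]
and the constant $2$ is optimal. Moreover, if $\bar d=2m/n$ is the average degree and $1<p<2$, then
\[
  m^{-1}\sum_{e\in E}\norm{i_e}_p^p\le\frac{p}{p-1}\,\bar d^{\,1-p}\, .
\]
\end{theorem}

\subsection{Weighted networks}

Now let the edges of $G=(V,E,c)$ carry conductances $c_e>0$. Write $B$ for the signed incidence matrix, $C=\diag(c_e)$, and $L=B^\top CB$ for the Laplacian, with pseudoinverse $L^+$. As in \cite{SRS18,GNS26}, the object of study is the symmetric transfer-current matrix
\[
  \Pi:=C^{1/2}BL^+B^\top C^{1/2}
\]
together with its entry-wise absolute value $\olPi$. For unit conductances, $\Pi=K$. Following \cite{GNS26}, we attach to a non-zero $w\in\R^E$ the probability vector
\[
  \mu_w(x):=\frac1{2\norm w_2^2}\sum_{e:x\in e}w_e^2\,,\qquad x\in V,
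\]
and its {\bf entropy} $H(\mu_w)=-\sum_x\mu_w(x)\log\mu_w(x)$.

\begin{theorem}\label{thm:weighted}
For every network on $n$ vertices and every non-zero $w\in\R^E$,
\[
  \abs{w^\top\olPi w}\le\big(H(\mu_w)+1-\log2\big)\norm w_2^2\, .
\]
In particular, $\norm{\olPi}_{2\to2}\le1+\log(n/2)$.
\end{theorem}

\noindent The corresponding bound in \cite{GNS26} is $2H(\mu_w)\norm w_2^2$. Since $\mu_w(x)\le\frac12$ for all $x$, we have $H(\mu_w)\ge\log2$, so Theorem~\ref{thm:weighted} is stronger for every $w$. The coefficient of the entropy is optimal by Theorem~\ref{thm:lower}, and a single edge gives equality.

All our upper bounds are consequences of the following inequality.

\begin{theorem}\label{thm:truncated}
Let $G$ be a network, and let $\nu\in\R^E_{\ge0}$ satisfy $\sum_e\nu_e\ge1$. Put $d_\nu(x):=\sum_{e:x\in e}\nu_e$. Then
\[
  \sum_{e,f\in E}\min\{\Pi_{ef}^2,\nu_e\nu_f\}\le\sum_{x\in V}\min\{1,d_\nu(x)\}-1\, .
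\]
\end{theorem}

The proof in \cite{SRS18} eliminates vertices by Schur complements, and the proof in \cite{GNS26} follows the entropy of the heat flow. We use an obstacle problem instead. It is the version, for a graph whose edges are viewed as intervals, of partial balayage \cite{GS94} and of the divisible sandpile \cite{LP09}. The idea of deriving dimension-free weak-type bounds from an obstacle problem is due to Ouyang, Spector and Stockdale \cite{OSS26}, who applied it to the Riesz transform; see \cite{CJLL26} for general manifolds. Those results hold for every input function. The analogous statement for $\Pi$ is false, as an edge with $\norm{i_e}_1\asymp\sqrt m$ shows. To exploit the average over $e$, we slide the source of the obstacle problem along each edge and sum the resulting inequalities into a trace.

Localization bounds are used in oblivious routing \cite{GHRSS24,FKGS24}. Most recently, Goranci, Henzinger, R\"acke and Sricharan \cite[Theorem 7]{GHRS26} showed that for every capacitated graph, $p\in[1,\infty]$ and $\varepsilon>0$, some electrical routing is $(\Lambda+\varepsilon)$-competitive in the $\ell_p$ norm. Here $\Lambda$ is a bound on $\norm{\olPi}_{2\to2}$ valid for all conductances, which they take to be $2\log n$ from \cite{GNS26}. By Theorem~\ref{thm:weighted}, one may take $\Lambda=1+\log(n/2)$.

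\section{Preliminaries}\label{sec:prelim}

Each edge $e$ is given an orientation, from $e^-$ to $e^+$. We write $\one_x$ for the indicator vector of a vertex $x$ and $b_e:=\one_{e^+}-\one_{e^-}$. Thus $L=\sum_ec_eb_eb_e^\top$ and
\[
  \Pi_{ef}=\sqrt{c_ec_f}\;b_e^\top L^+b_f\, .
\]
These definitions do not require connectivity. Joining two components by a new edge leaves $\Pi_{ef}$ unchanged for all old edges $e,f$, since no current between the endpoints of an old edge crosses a bridge. The matrix $\Pi$ is an orthogonal projection with the same rank as $L$; see \cite[Section 2.4]{LyonsPeres} for background. Hence, if $G$ is connected,
\begin{equation}\label{eq:rank}
  \sum_{e,f\in E}\Pi_{ef}^2=n-1\, .
\end{equation}

For the lower bound we need the heat kernel $P_t:=e^{-tL}$. This symmetric matrix is the transition matrix of the continuous-time walk that crosses each incident edge $e$ at rate $c_e$. Every $b_e$ is orthogonal to $\ker L$, so diagonalizing $L$ gives, as in \cite{GNS26},
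\begin{equation}\label{eq:green}
  b_e^\top L^+b_f=\int_0^\infty b_e^\top P_tb_f\,dt\, .
\end{equation}

\section{The obstacle problem}\label{sec:obstacle}

Think of each edge $f$ as an interval that can hold an amount $\nu_f$ of sand, and let one unit of sand spread out from a source. We will show that, on average over $e$, most of the energy of the current across $e$ lies in the region filled by a source placed on $e$.

\subsection{A single edge}

For $p,q\ge0$ define
\[
  \psi(p,q):=
  \begin{cases}
    \frac13\big((2p)^{3/2}+(2q)^{3/2}\big), & \sqrt{2p}+\sqrt{2q}\le1,\\[1ex]
    \frac12(p-q)^2+\frac12(p+q)-\frac1{24}, & \sqrt{2p}+\sqrt{2q}\ge1,
  \end{cases}
\]
and $\theta(p,q):=\min\{1,\sqrt{2p}+\sqrt{2q}\}$. As motivation only, $\psi(p,q)$ is the minimum of $\int_0^1(\frac12U'^2+U)$ over functions $U\ge0$ with boundary values $p$ and $q$, and $\theta(p,q)$ is the length of the set where the minimizer is positive. We write $\vee$ for the coordinatewise maximum.

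\begin{lemma}[Edge energy]\label{lem:edge}
The function $\psi$ is symmetric, non-negative, convex and continuously differentiable on $[0,\infty)^2$. Furthermore:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\partial_1\psi+\partial_2\psi=\theta$;
\item $\partial_1\psi(0,q)\le0$, and $\partial_1\psi(p,q)\le\frac12+p-q$;
\item if $y,y'\in[0,\infty)^2$ and $y'-y=(\xi,\zeta)$, then
\[
  (\xi-\zeta)^2\le\theta(y\vee y')\,\ip{\nabla\psi(y')-\nabla\psi(y)}{y'-y}\, .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=\sqrt{2p}$ and $\gamma=\sqrt{2q}$. The gradient is $(\alpha,\gamma)$ in the first region and $(\frac12+p-q,\frac12+q-p)$ in the second. When $\alpha+\gamma=1$ we have $p-q=(\alpha-\gamma)/2$, so the two gradients agree, and both formulas for $\psi$ equal $\frac13-\alpha\gamma$. Thus $\psi$ is continuously differentiable and (a) holds.

The first inequality in (b) holds because a point $(0,q)$ of the second region has $q\ge\frac12$. The second inequality is an equality in the second region. In the first region it rearranges to $\gamma^2\le(1-\alpha)^2$, which is true there.

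For $p,q>0$, the Hessian form in direction $(\xi,\zeta)$ is $\xi^2/\alpha+\zeta^2/\gamma$ in the first region and $(\xi-\zeta)^2$ in the second. In both cases it is at least $(\xi-\zeta)^2/\theta(p,q)$, by Cauchy--Schwarz in the first case. A segment in the open quadrant meets the curve $\alpha+\gamma=1$ at most twice, and $\theta\le\theta(y\vee y')$ on the segment from $y$ to $y'$. Integrating along this segment gives (c) and convexity in the open quadrant. Both extend to the boundary by continuity. Finally, $\psi\ge0$ because $\psi$ is convex and vanishes at the origin together with its gradient.
\end{proof}

\subsection{Spreading a unit mass}

For the rest of this section, $G$ is connected and $\nu\in\R^E_{>0}$ satisfies $\sum_e\nu_e>1$. We also fix a set $S\subseteq V$, possibly empty, whose vertices act as sinks. For $u\in\R^V_{\ge0}$ and $f\in E$, let
\[
  \hat u_f:=\frac{c_f}{\nu_f}\big(u(f^+),u(f^-)\big),\qquad
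  \psi_f(u):=\frac{\nu_f^2}{c_f}\,\psi(\hat u_f),\qquad
  \theta_f(u):=\theta(\hat u_f),\qquad
  \Psi:=\sum_{f\in E}\psi_f\, .
\]
Write $\partial_x$ for the derivative with respect to $u(x)$. By the chain rule, Lemma~\ref{lem:edge} becomes
\begin{gather}
  \sum_{x\in V}\partial_x\Psi(u)=\sum_{f\in E}\nu_f\theta_f(u)\, ,\label{eq:a}\\
  \partial_x\Psi(u)\le0\ \text{ if }u(x)=0,\qquad\text{and always}\qquad
  \partial_x\Psi(u)\le\tfrac12d_\nu(x)+(Lu)(x)\, ,\label{eq:b}\\
  c_f\big(b_f^\top(u'-u)\big)^2\le\theta_f(u\vee u')\,\ip{\nabla\psi_f(u')-\nabla\psi_f(u)}{u'-u}\, .\label{eq:c}
\end{gather}
The inner product in \eqref{eq:c} is non-negative by convexity.

\begin{lemma}[Odometer]\label{lem:odometer}
For each probability vector $\beta$ on $V$, the function $\Psi(u)-\beta^\top u$ has a unique minimizer $u_\beta$ over $\{u\in\R^V_{\ge0}:u|_S=0\}$. The minimizer depends continuously on $\beta$, and
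\begin{equation}\label{eq:odometer}
  \partial_x\Psi(u_\beta)=\beta(x)\quad(x\notin S),\qquad\qquad
  \sum_{f\in E}\nu_f\theta_f(u_\beta)\le\beta(V\setminus S)\, .
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(p,q)$ differs from $\frac12(p-q)^2+\frac12(p+q)$ by a bounded amount. Therefore
\[
  \Psi(u)-\beta^\top u\ge\tfrac12u^\top Lu-(\max u-\min u)+\Big(\sum_e\nu_e-1\Big)\min u-O(1)\, .
\]
As $G$ is connected, the right side tends to infinity with $\max u$. So minimizers exist, and they lie in a bounded set independent of $\beta$.

Let $u$ be a minimizer and let $x\notin S$. If $u(x)>0$, then $\partial_x\Psi(u)=\beta(x)$. If $u(x)=0$, then minimality and \eqref{eq:b} give $0\le\beta(x)\le\partial_x\Psi(u)\le0$, so the same equation holds. For $x\in S$ we have $\partial_x\Psi(u)\le0$. Summing over $x$ and using \eqref{eq:a} proves the inequality in \eqref{eq:odometer}, with equality if $S$ is empty.

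If $u'$ is another minimizer, then $\ip{\nabla\Psi(u')-\nabla\Psi(u)}{u'-u}=0$, so $u'-u$ is constant by \eqref{eq:c}. This proves uniqueness when $S$ is non-empty. When $S$ is empty, $\sum_f\nu_f\theta_f(u)=1<\sum_f\nu_f$, so some $\theta_f(u)$ is less than $1$. Adding a positive constant to a minimizer would then make $\sum_f\nu_f\theta_f$ exceed $1$, and uniqueness follows again. Continuity in $\beta$ follows from uniqueness and compactness.
\end{proof}

Let $u^x:=u_{\one_x}$. For $e\in E$ and $s\in[0,1]$, let $u_{e,s}$ be the minimizer for $\beta=s\one_{e^+}+(1-s)\one_{e^-}$, and set
\[
  \Theta_{ef}:=\int_0^1\theta_f(u_{e,s})\,ds\in[0,1]\, .
\]
This is the average fraction of $f$ that is filled as the source moves along $e$.

\begin{lemma}[Moving the source]\label{lem:moving}
For every edge $e$,
\[
  c_e\,b_e^\top\big(u^{e^+}-u^{e^-}\big)\le\sum_{f\in E}\Theta_{ef}\Pi_{ef}^2\, .
\]
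\end{lemma}

\begin{proof}
Take $0\le s<s+h\le1$, and write $u=u_{e,s}$, $u'=u_{e,s+h}$ and $\varphi=(u'-u)/h$. Put
\[
  \vartheta_f:=\theta_f(u\vee u'),\qquad
  D_f:=h^{-2}\ip{\nabla\psi_f(u')-\nabla\psi_f(u)}{u'-u}\ge0\, .
\]
By \eqref{eq:odometer}, $\nabla\Psi(u')-\nabla\Psi(u)$ agrees with $hb_e$ outside $S$, while $\varphi$ vanishes on $S$. Hence $\sum_fD_f=b_e^\top\varphi$. By \eqref{eq:c}, $c_f(b_f^\top\varphi)^2\le\vartheta_fD_f$. With $g=L^+b_e$, Cauchy--Schwarz now gives
\[
  b_e^\top\varphi=g^\top L\varphi=\sum_fc_f(b_f^\top g)(b_f^\top\varphi)
  \le\Big(\sum_f\vartheta_fc_f(b_f^\top g)^2\Big)^{1/2}\big(b_e^\top\varphi\big)^{1/2}.
\]
Since $c_ec_f(b_f^\top g)^2=\Pi_{ef}^2$, we conclude that
\[
  c_e\,b_e^\top(u_{e,s+h}-u_{e,s})\le h\sum_f\theta_f(u_{e,s}\vee u_{e,s+h})\,\Pi_{ef}^2\, .
\]
Let $1/h$ be an integer and sum over $s=0,h,\dots,1-h$. The left side telescopes. The right side converges to $\sum_f\Theta_{ef}\Pi_{ef}^2$ as $h\to0$, because $s\mapsto u_{e,s}$ is uniformly continuous.
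\end{proof}

\begin{lemma}[Trace estimate]\label{lem:trace}
Let $\Delta:=\frac12\sum_{x\notin S}d_\nu(x)$. Then
\[
  \sum_{e,f}\Theta_{ef}\,\nu_e\nu_f\le\Delta
  \qquad\text{and}\qquad
  \sum_{e,f}(1-\Theta_{ef})\,\Pi_{ef}^2\le\abs S-1+\Delta\, .
\]
\end{lemma}

\begin{proof}
Integrating the inequality in \eqref{eq:odometer} over $s$ shows that $\sum_f\Theta_{ef}\nu_f$ is at most half the number of endpoints of $e$ outside $S$. Multiplying by $\nu_e$ and summing gives the first claim.

Let $U$ be the matrix with columns $u^x$. Summing Lemma~\ref{lem:moving} over $e$ gives
\[
  \sum_{e,f}\Theta_{ef}\Pi_{ef}^2\ge\sum_ec_e\,b_e^\top Ub_e=\operatorname{tr}(LU)=\sum_{x\in V}(Lu^x)(x)\, .
\]
For $x\in S$ we have $u^x=0$, since $\Psi\ge0=\Psi(0)$. For $x\notin S$, \eqref{eq:odometer} and \eqref{eq:b} give $(Lu^x)(x)\ge1-\frac12d_\nu(x)$. So the trace is at least $n-\abs S-\Delta$. Subtracting from \eqref{eq:rank} proves the second claim.
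\end{proof}

\section{Networks with long currents}\label{sec:construction}

In this section each edge also has a length $\ell_e>0$, and we put
\[
  a_e:=c_e\ell_e,\qquad w_e:=\sqrt{c_e}\,\ell_e\, .
\]
Thus $w_ew_f\Pi_{ef}=a_ea_f\,b_e^\top L^+b_f$. The first lemma shows that the currents in a Cartesian power of $G$ are long if the walk on $G$ remembers, for a long time, at which end of an edge it started.

\begin{lemma}[Cartesian powers]\label{lem:product}
Given a network $G$ with lengths and functions $\sigma_e:V\to[-1,1]$ for $e\in E$, define
\begin{equation}\label{eq:FA}
  F(t):=\frac1{\abs V}\sum_{e\in E}a_e\,b_e^\top P_t\sigma_e,\qquad A:=\frac1{\abs V}\sum_{e\in E}w_e^2\, .
\end{equation}
For $d\ge2$, let the edges of the Cartesian power $G^d$ inherit their conductances and lengths from $G$. Then, in $G^d$,
\[
  \sum_{e\ne f}w_ew_f\abs{\Pi_{ef}}\ge\norm w_2^2\;\frac{d-1}{A}\int_0^\infty F(t)^2\,dt\, .
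\]
\end{lemma}

\begin{proof}
The heat kernel of $G^d$ is $P_t^{\otimes d}$. Consider an edge $\mathbf e=(e,x_2,\dots,x_d)$ in the first direction and an edge $\mathbf f=(y_1,f,y_3,\dots,y_d)$ in the second. By \eqref{eq:green},
\[
  w_{\mathbf e}w_{\mathbf f}\Pi_{\mathbf e\mathbf f}
  =a_ea_f\int_0^\infty(b_e^\top P_t\one_{y_1})(b_f^\top P_t\one_{x_2})\prod_{l=3}^dP_t(x_l,y_l)\,dt\, .
\]
Multiply by $\sigma_e(y_1)\sigma_f(x_2)\in[-1,1]$ and sum over all such $\mathbf e$ and $\mathbf f$. Since $\sum_{x,y}P_t(x,y)=\abs V$, the result is $\abs V^d\int_0^\infty F(t)^2dt$. There are $d(d-1)$ ordered pairs of distinct directions, and $\norm w_2^2=d\abs V^dA$ in $G^d$.
\end{proof}

It remains to find networks with $A^{-1}\int F^2\approx\log\abs V$. The walk on our network will record a sequence of codewords, each approximating a label that is subject to slow noise. A codeword of correlation $\rho$ with a $k$-bit label multiplies the number of possible records by about $e^{k\rho^2/2}$. We will see that it also contributes about $k\rho^2/2$ to $A^{-1}\int F^2$.

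\subsection{The construction}

Fix a small $\eta>0$. We choose the following parameters in order.

\begin{itemize}
\item Take a rational $\lambda\in(0,\eta]$ and put $\ell_j:=(1+\lambda)^{-j}$ for $j\ge0$. Since $\lambda\sum_{j\ge1}\ell_j^2=1/(2+\lambda)$, there is an $R$ such that $Z:=\sum_{j=1}^R\ell_j^2$ satisfies $\lambda Z\ge(1-\eta)/2$.
\item Let $J(\rho):=\frac{1+\rho}2\log(1+\rho)+\frac{1-\rho}2\log(1-\rho)=\frac{\rho^2}2+O(\rho^4)$. Take $\rho\in(0,1)$ with $J(\rho)<(1+\eta)\rho^2/2$.
\item Take an integer $k>R$, sufficiently large in terms of all the above.
\item Let $N$ be an even integer, which will tend to infinity with everything else fixed.
\end{itemize}

We use a covering code, obtained by the standard random argument (see \cite{CHLL97}). By Stirling's formula, a uniform $v\in\{\pm1\}^k$ satisfies $\ip yv\ge\rho k$ with probability $p_k=e^{-kJ(\rho)+o(k)}$, for any given $y\in\{\pm1\}^k$. The probability that $\lceil k/p_k\rceil$ independent choices of $v$ all fail for $y$ is at most $e^{-k}<2^{-k}$. Hence, for large $k$, there are a set $\mathcal C\subseteq\{\pm1\}^k$ and a map $\phi:\{\pm1\}^k\to\mathcal C$ such that
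\begin{equation}\label{eq:code}
  \ip{y}{\phi(y)}\ge\rho k\ \text{ for all }y,\qquad\qquad
  \log D\le(1+\eta)\frac{k\rho^2}2,\quad\text{where }D:=k\abs{\mathcal C}\, .
\end{equation}

Call the $D$ elements of $[k]\times\mathcal C$ \emph{letters}. For each letter $(i,v)$, let $\pi_{i,v}$ be a uniformly random perfect matching of $[N]$, viewed as an involution, with the matchings independent. A word in these letters acts on $[N]$ by applying its letters from first to last. It is \emph{reduced} if no two consecutive letters are equal. Cancelling equal consecutive letters does not change the action.

Let $Q$ be the hypercube graph on $\{0,1\}^k$. An edge of $Q$ is at \emph{level $j$} from a vertex $q$ if its endpoints are at distances $j-1$ and $j$ from $q$. The vertices of the network $G_N$ are the triples
\[
  x=(q,\omega,z),\qquad q\in\{0,1\}^k,\quad\omega:E(Q)\to\{\pm1\}^k,\quad z\in[N]\, .
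\]
We call $\omega(g)$ the \emph{label} of $g$. The vertex $x$ has the following edges.

\begin{itemize}
\item For each $i\in[k]$, a \emph{step edge} of conductance $1/k$ and length $1$. If $g=\{q,q'\}$ is the edge of $Q$ at $q$ in direction $i$, the step edge joins $x$ to $(q',\omega,\pi_{i,\phi(\omega(g))}z)$.
\item For each $(j,\kappa)\in[R]\times[k]$, a \emph{noise edge} of conductance $\lambda/2$ and length $\ell_j$. It joins $x$ to $(q,\omega',z)$, where $\omega'$ is obtained by flipping the $\kappa$th bit of every label at level $j$ from $q$.
\end{itemize}

Each of these rules is an involution without fixed points. So each defines a perfect matching of the vertices, which we call an edge \emph{type}. In particular, for large $k$,
\begin{equation}\label{eq:A}
  A=\frac12+\frac{k\lambda Z}4\le(1+\eta)\frac{k\lambda Z}4\, .
\end{equation}

\subsection{Decoding the walk}

Put $M:=\lfloor(1-\eta)\log N/\log D\rfloor$. The next lemma uses the exposure argument of Broder and Shamir \cite{BS87}.

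\begin{lemma}[Unique words]\label{lem:words}
Fix $z\in[N]$ and a reduced word $W$ of length at most $M$. The probability that some other reduced word of length at most $M$ sends $z$ to the same point as $W$ tends to $0$ as $N\to\infty$, uniformly in $z$ and $W$.
\end{lemma}

\begin{proof}
If $W'\ne W$ is such a word, then reducing $W$ followed by the reversal of $W'$ gives a non-empty reduced word of length at most $2M$ that fixes $z$. Follow the trajectory of $z$ under this word, revealing the matchings as they are needed. Until a point is repeated, each step uses a pair that has not yet been revealed, because consecutive letters differ. Such a step hits an earlier point with probability at most $2M/(N-4M)$. So a given $W'$ has probability at most $4M^2/(N-4M)$. There are at most $D^{M+1}\le DN^{1-\eta}$ choices of $W'$, and the union bound completes the proof.
\end{proof}

\begin{lemma}[Memory estimate]\label{lem:memory}
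For all large even $N$, there are matchings and functions $\sigma_e$ with values in $[-1,1]$ for which $G_N$ satisfies
\[
  \frac1A\int_0^\infty F(t)^2\,dt\ge(1-O(\eta))\log N\, ,
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
We first define the functions $\sigma_e$. Let $x=(q,\omega,z)$ and $y=(\tilde q,\tilde\omega,\tilde z)$ be vertices. Suppose that exactly one reduced word of length at most $M$ sends $z$ to $\tilde z$, and that it begins with $R$ letters $(i_1,v_1),\dots,(i_R,v_R)$ whose directions $i_1,\dots,i_R$ are distinct. Let $g_1,\dots,g_R$ be the edges of the path in $Q$ that starts at $q$ and follows these directions, and put
\[
  \tau_{j,\kappa}(x,y):=\omega(g_j)_\kappa\,(v_j)_\kappa\, .
\]
In all other cases put $\tau_{j,\kappa}(x,y):=0$. For a noise edge $e$ of type $(j,\kappa)$ let $\sigma_e:=\tau_{j,\kappa}(e^+,\cdot)$, and for a step edge let $\sigma_e:=0$.

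The endpoints of a noise edge of type $(j,\kappa)$ have the same $q$ and $z$, and $g_j$ is at level $j$ from $q$. Hence $\tau_{j,\kappa}(e^-,\cdot)=-\tau_{j,\kappa}(e^+,\cdot)$, and so
\[
  b_e^\top P_t\sigma_e=\sum_{x\in e}\sum_yP_t(x,y)\,\tau_{j,\kappa}(x,y)\, .
\]
Let $X_t=(q_t,\omega_t,z_t)$ be the walk on $G_N$ started at a uniform vertex. Every vertex lies on exactly one edge of each type, so averaging \eqref{eq:FA} over the matchings gives
\begin{equation}\label{eq:Fprob}
  \E F(t)=\frac\lambda2\sum_{j=1}^R\ell_j\,\E\sum_{\kappa=1}^k\tau_{j,\kappa}(X_0,X_t)\, .
\end{equation}
On the right, the expectation is over both the matchings and the walk.

We generate the walk from independent Poisson clocks, one for each edge type. Steps occur at times $T_1<T_2<\cdots$ of a rate-one Poisson process, in independent uniform directions $I_1,I_2,\dots$. Let $\mathbf g_j$ be the edge of $Q$ crossed at time $T_j$, and let $\mathbf v_j:=\phi(\omega_{T_j}(\mathbf g_j))$. Let $W_t$ be the reduction of the word formed by the letters $(I_j,\mathbf v_j)$ with $T_j\le t$. Then $W_t$ sends $z_0$ to $z_t$. The process $(q_t,\omega_t)$, and hence $W_t$, is independent of $z_0$ and the matchings.

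Let $\mathcal D$ be the event that $I_1,\dots,I_R$ are distinct, so that $\Prob(\mathcal D)\ge1-R^2/k$. For $j\le R$ set
\[
  Y_j:=\one_{\mathcal D}\,\ip{\omega_0(\mathbf g_j)}{\mathbf v_j}\, .
\]
Condition on $q_0$ and on the times and directions of all steps, and suppose that $\mathcal D$ holds. Throughout $[0,T_j)$, the level of $\mathbf g_j$ from $q_t$ lies in $[R]$. During this time the bits of its label, which start out uniform, flip independently at rate $\lambda/2$. Given also $\omega_{T_j}(\mathbf g_j)$, the conditional mean of $\omega_0(\mathbf g_j)$ is therefore $e^{-\lambda T_j}\omega_{T_j}(\mathbf g_j)$. By \eqref{eq:code} and the independence of times and directions,
\begin{equation}\label{eq:Y}
  \E Y_j\ge\Prob(\mathcal D)\,\rho k\,\E e^{-\lambda T_j}=\Prob(\mathcal D)\,\rho k\,\ell_j\, .
\end{equation}

Now let $\sqrt M\le t\le(1-\eta)M$. We have $\sum_\kappa\tau_{j,\kappa}(X_0,X_t)=Y_j$ for all $j\le R$ unless one of the following happens.
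\begin{enumerate}[label=(\roman*)]
\item The event $\mathcal D$ fails. This has probability at most $R^2/k$.
\item The event $\mathcal D$ holds, but the reduced word has length $R-1$ at some time after $T_R$. Given the past, a step shortens the word by one letter with probability at most $1/k$, and otherwise lengthens it by one letter. By gambler's ruin, this event has probability at most $1/(k-1)$.
\item The number of steps up to time $t$ is not in $[R,M]$. This has probability $o(1)$ as $N\to\infty$, uniformly in $t$.
\item The word $W_t$ has length at most $M$, and another reduced word of length at most $M$ sends $z_0$ to $z_t$. This has probability $o(1)$, uniformly in $t$, by Lemma~\ref{lem:words}.
\end{enumerate}
Both $\sum_\kappa\tau_{j,\kappa}$ and $Y_j$ lie in $[-k,k]$. Together with \eqref{eq:Y}, this gives
\[
  \E\sum_\kappa\tau_{j,\kappa}(X_0,X_t)\ge k\Big(\rho\ell_j-\frac{3R^2}k-\frac2{k-1}-o(1)\Big)\ge(1-\eta)k\rho\ell_j\, ,
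\]
provided that first $k$ and then $N$ are large enough. By \eqref{eq:Fprob}, $\E F(t)\ge(1-\eta)k\rho\lambda Z/2$ on an interval of length at least $(1-2\eta)M$. Jensen's inequality and \eqref{eq:A} now yield
\[
  \frac1A\,\E\int_0^\infty F(t)^2dt\ge\frac{(1-2\eta)(1-\eta)^2}{1+\eta}\,Mk\rho^2\lambda Z
  \ge(1-O(\eta))\,M\,\frac{k\rho^2}2\ge(1-O(\eta))\log N\, ,
\]
where the last step uses \eqref{eq:code} and the definition of $M$. Some choice of the matchings achieves at least the expectation.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:truncated}]
By adding bridges with $\nu_e=0$, we may assume that $G$ is connected. By continuity, we may then assume that $\nu$ is positive and $\sum_e\nu_e>1$. Apply Lemma~\ref{lem:trace} with $S=\{x:d_\nu(x)\ge1\}$. Since $0\le\Theta_{ef}\le1$,
\[
  \sum_{e,f}\min\{\Pi_{ef}^2,\nu_e\nu_f\}
  \le\sum_{e,f}\Big((1-\Theta_{ef})\Pi_{ef}^2+\Theta_{ef}\nu_e\nu_f\Big)
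  \le\abs S-1+\sum_{x\notin S}d_\nu(x)\, .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We may assume that $w\ge0$ and $\norm w_2=1$. Write $\mu=\mu_w$. For $r,s\ge0$ we have $rs=\frac12\int_0^\infty\min\{r^2,t^2s^2\}\,t^{-2}dt$. Therefore
\[
  w^\top\olPi w=\frac12\int_0^\infty\Phi(t)\,\frac{dt}{t^2}\, ,\qquad\text{where}\quad
  \Phi(t):=\sum_{e,f}\min\{\Pi_{ef}^2,t^2w_e^2w_f^2\}\, .
\]
For $t\le1$ we use $\Phi(t)\le t^2$. For $t\ge1$, Theorem~\ref{thm:truncated} with $\nu_e=tw_e^2$ gives $\Phi(t)\le\sum_x\min\{1,2t\mu(x)\}-1$. As $2\mu(x)\le1$,
\[
  w^\top\olPi w\le\frac12+\frac12\sum_x\int_1^\infty\min\{1,2t\mu(x)\}\,\frac{dt}{t^2}-\frac12
  =\sum_{x:\mu(x)>0}\mu(x)\Big(\log\frac1{2\mu(x)}+1\Big)\, .
\]
The last sum equals $H(\mu)+1-\log2$. The bound on the spectral norm follows because $\olPi$ is symmetric and $H(\mu)\le\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
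With $\one$ the all-ones vector, $\sum_e\norm{i_e}_1=\one^\top\overline K\one\le m\norm{\overline K}_{2\to2}$. Now apply Theorem~\ref{thm:weighted} with unit conductances.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $\Phi(t):=\sum_{e,f}\min\{i_e(f)^2,t^2\}$. If $tm\ge1$, then Theorem~\ref{thm:truncated} with $\nu\equiv t$ gives $\Phi(t)\le2tm$. If $tm<1$, then $\Phi(t)\le t^2m^2\le2tm$ as well. Each pair with $\abs{i_e(f)}\ge t$ contributes $t^2$ to $\Phi(t)$, and this proves the first bound. In the complete graph, $\abs{i_e(f)}\ge1/n$ for $2n-3$ edges $f$, namely $e$ and the edges adjacent to it. So the constant $2$ cannot be lowered.

We also have $\Phi(t)\le\sum_{e,f}i_e(f)^2\le n$, and hence $\Phi(t)\le2m\min\{t,1/\bar d\}$. For $1<p<2$, the identity $\abs r^p=\frac{p(2-p)}2\int_0^\infty\min\{r^2,t^2\}\,t^{p-3}dt$ gives
\[
  m^{-1}\sum_e\norm{i_e}_p^p\le p(2-p)\int_0^\infty\min\{t,1/\bar d\}\,t^{p-3}dt=\frac p{p-1}\,\bar d^{\,1-p}\, .\qedhere
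\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a small $\eta>0$ and an integer $d\ge1/\eta$. By Lemmas~\ref{lem:product} and~\ref{lem:memory}, for all large even $N$ the network $G=G_N^d$ satisfies
\begin{equation}\label{eq:weightedlower}
  \sum_{e\ne f}w_ew_f\abs{\Pi_{ef}}\ge(1-O(\eta))\norm w_2^2\,\log N^d\, .
\end{equation}
The numbers $a_e$ and $\ell_e$ belong to a finite set of positive rationals that does not depend on $N$. Choose an integer $r$, independent of $N$, such that all $ra_e$ and $r\ell_e$ are integers and $r\ell_e\ge2$. Replace each edge $e$ by $ra_e$ internally disjoint paths, each made of $r\ell_e$ unit edges. This produces a simple unweighted graph $G'$ with $m'=r^2\norm w_2^2$ edges, whose Laplacian we denote by $L'$. By enlarging $r$, we can ensure that $\abs{V(G)}\le\eta m'$.

Let $e\ne f$, and let $e'$ and $f'$ be edges on paths replacing $e$ and $f$. We regard $b_f$ as a vector on $V(G')$ too. The paths replacing an edge have the same total conductance as that edge. So the potential $(L')^+b_f$ is linear along every path, and agrees with $L^+b_f$ on $V(G)$ up to a constant on each component. The potential $(L')^+b_{e'}$ is linear along the paths replacing $f$. These two facts and the symmetry of $(L')^+$ give
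\[
  \abs{i_{e'}(f')}=\frac{\abs{b_f^\top(L')^+b_{e'}}}{r\ell_f}=\frac{\abs{b_e^\top L^+b_f}}{r^2\ell_e\ell_f}\, .
\]
There are $r^4a_e\ell_ea_f\ell_f$ such pairs $(e',f')$, and together they contribute $r^2w_ew_f\abs{\Pi_{ef}}$. By \eqref{eq:weightedlower},
\[
  \sum_{e'\in E(G')}\norm{i_{e'}}_1\ge(1-O(\eta))\,m'\log N^d\, .
\]

Finally, we adjust the number of vertices and make the graph connected. Each edge type of $G_N$ is a perfect matching, so $G'$ has exactly $\gamma N^d$ vertices, with $\gamma$ independent of $N$. Given a large $n$, let $N$ be the largest even integer with $\gamma N^d\le n$. Then $n-\gamma N^d=o(n)$ and $\log N^d=\log n-O(1)$. Add $n-\gamma N^d$ isolated vertices, and join all the components by bridges. Since $m'\ge\gamma N^d/2$, this adds at most $\abs{V(G)}+o(n)\le(\eta+o(1))m'$ edges, and it leaves the currents between old edges unchanged. The resulting connected simple graph has $n$ vertices and satisfies $m^{-1}\sum_e\norm{i_e}_1\ge(1-O(\eta))\log n$. Taking $\eta$ small in terms of $\varepsilon$ completes the proof.
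\end{proof}

\end{document}
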